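# Recollements for graded gentle algebras from arbitrary thick subcategories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the localization of the derived category of a graded gentle algebra at an arbitrary thick subcategory of perfect objects, over any field. Such a subcategory is generated by objects carried by finitely many curves, which may cross one another and themselves. The quotient is the Fukaya category of the surface obtained by pinching the isolated simple closed curves and deleting all the other curves. When every resulting piece has a stop, the quotient is the derived category of an explicit graded algebra. The case of one spherical band object contains a theorem of Bodin.

## 1. Introduction

### 1.1. Context

The perfect derived category of a graded gentle algebra is a partially wrapped Fukaya category of a surface [HKK, LP, OPS]. Its indecomposable objects are strings, carried by arcs, and bands, carried by closed curves with a local system. It is natural to ask what a Verdier quotient does to the surface.

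The answer is known for two kinds of embedded curves. Killing a boundary arc removes a stop [HKK, §3.5], and killing a system of disjoint arcs cuts the surface [CJS]. Bodin [Bo24, Theorem 1.3] showed that killing a rank one band on a simple closed curve pinches that curve. He assumes that the curve does not enclose only punctures, and he presents the quotient by a *pinched gentle algebra* when the characteristic is not 2. His construction can be iterated along disjoint curves. His thesis [Bo26], which I have not been able to consult in full, continues the study of these localizations. No priority is claimed here for statements that concern only disjoint simple closed curves.

Page [Pa] classified the connected, finitely generated thick subcategories that contain a string, for ungraded gentle algebras of finite global dimension. That classification does not cover the subcategories generated by bands.

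In this paper we describe the quotient by every thick subcategory. The main new case is that of closed curves with crossings. There the quotient forgets the local systems and deletes the whole subsurface that the curves fill.

The quotient functor is an algebraic counterpart of the restriction functors to subsurfaces studied in [Le, PS]. The point is to identify its kernel. The argument for this is inspired by the functorial filtrations of [GP], carried out on the circle at infinity of the universal cover.

Section 2 collects the results we quote. Section 3 describes the universal cover, Section 4 treats the deleted curves, and Section 5 treats the pinched ones. The main theorems are proved in Section 6.

### 1.2. Definitions and main results

**Conventions.** $K$ is any field. Modules are right modules and paths compose from right to left. We write $\operatorname{Loc}$ for the localizing subcategory generated by a class, and $(-)^\natural$ for idempotent completion. Closed points of $\mathbb G_m$ are identified with irreducible polynomials in $K[t^{\pm1}]$, up to units.

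**Definition 1.1.** A *graded surface* is a compact oriented surface $S$ without closed components, with a line field. As in [BSW], each boundary circle is of one of three kinds:

- it carries a finite nonzero number of *stops*;
- it is *free*, that is, it has no stop;
- it is a *full stop*.

The last two kinds are the $\circ$- and $\bullet$-punctures of [Bo24]. We call $S$ *regular* if only the first kind occurs. The regular surface $S^+$ is obtained by giving each circle of the last two kinds exactly one stop.

On a regular surface we place one marked point between any two consecutive stops. *Arcs* join marked points. The *boundary arc* of a stop joins the two marked points next to it.

Section 2 recalls the large Fukaya category $\mathcal D(S)$ and its subcategory $\mathcal W(S)$ of compact objects. Every graded gentle algebra $\Lambda$ has a surface with $\mathcal D(\Lambda)\simeq\mathcal D(S)$ and $\operatorname{per}\Lambda\simeq\mathcal W(S)$. We write $B(\gamma,f)$ for the band on a closed curve $\gamma$ with local system $K[t^{\pm1}]/(f)$.

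**Definition 1.2.** A *pinched surface* $(S,\gamma,Z)$ consists of:

- a graded surface $S$;
- disjoint, pairwise non-homotopic, essential simple closed curves $\gamma_1,\dots,\gamma_r$ of winding number zero;
- nonempty sets $Z_i$ of closed points of $\mathbb G_m$, with $B(\gamma_i,z)\in\mathcal W(S)$ for $z\in Z_i$.

We put $\mathcal D(S,\gamma,Z)=\mathcal D(S)/\operatorname{Loc}(B(\gamma_i,z): z\in Z_i,\ 1\le i\le r)$. Its compact objects form $\mathcal W(S,\gamma,Z)$.

**Definition 1.3.** Let $\mathcal B$ be a family of strings and bands of $\mathcal W(S)$ carried by finitely many curves. Draw these curves as geodesics on $S^+$ (see §2.2), and add the boundary arcs of the stops that were put on free circles.

- A closed curve is *isolated* if it crosses none of these curves, itself included. Let $\gamma_1,\dots,\gamma_r$ be the isolated curves.
- Let $Z_i$ be the set of $z$ such that some $B(\gamma_i,z^n)$ lies in $\mathcal B$, up to shift.
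- Let $U$ be the union of the other curves. Remove an open regular neighbourhood of $U$ from $S^+$, and discard the disks with at most one stop. With the restricted line field, the remaining stops and the original full stops, this is a graded surface $S_U$.

**Theorem 1.4.** *Let $S$ be a graded surface, for instance that of any graded gentle algebra. Let $\mathcal T$ be any thick subcategory of $\mathcal W(S)$.*

1. *$\mathcal T$ is generated by a family of strings and bands carried by finitely many curves.*
2. *For every such family there is a recollement*
$$\mathcal D(S_U,\gamma,Z)\ \substack{\longleftarrow\\ \longrightarrow\\ \longleftarrow}\ \mathcal D(S)\ \substack{\longleftarrow\\ \longrightarrow\\ \longleftarrow}\ \mathcal D(\mathcal T),$$
*where $\mathcal T$ is regarded as a DG category.*
3. *There is an equivalence $(\mathcal W(S)/\mathcal T)^\natural\simeq\mathcal W(S_U,\gamma,Z)$.*

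Thick subcategories of $\mathcal W(S,\gamma,Z)$ correspond to thick subcategories of $\mathcal W(S)$ containing the $B(\gamma_i,z)$. So the categories of pinched surfaces are closed under all Verdier quotients, up to direct summands.

**Example 1.5.** Let $S$ be regular. Take bands on finitely many closed curves, none isolated, whose complement consists of disks and one collar for each boundary circle. Whatever their local systems, these bands generate every band that is not parallel to the boundary.

The quotient is a product with one factor for each boundary circle. If the circle has $n$ stops, the factor is the perfect derived category of a graded oriented $n$-cycle without relations. Quotients of this shape were found for nodal curves in [BK].

### 1.3. Pinched algebras

For a nonempty set $Z$ of closed points of $\mathbb G_m$, let $R_Z\subset K(t)$ be the ring of rational functions on $\mathbb P^1$ with poles only in $Z$. These functions can be evaluated at $0$ and $\infty$.

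**Definition 1.6.** Let $v$ be a vertex of a graded gentle algebra. Name its incoming arrows $\alpha^-,\beta^-$ and its outgoing arrows $\alpha^+,\beta^+$, so that $\alpha^+\beta^-=\beta^+\alpha^-=0$. Some of these arrows may be absent.

*Pinching $v$ along $Z$* replaces $Ke_v$ by $R_Z$, placed in degree zero. It keeps the paths of positive length and their products, and imposes for $h\in R_Z$
$$h\alpha^-=h(0)\alpha^-,\quad \alpha^+h=h(0)\alpha^+,\quad h\beta^-=h(\infty)\beta^-,\quad \beta^+h=h(\infty)\beta^+.$$
A *pinched algebra* is obtained from a graded gentle algebra by pinching some of its vertices.

If $Z=\{\mu\}$ with $\mu\in K^*$, then $R_Z=K[x]$ with $x=t/(t-\mu)$. Pinching then adds a loop $x$ with relations $\alpha^+x=x\alpha^-=0$ and $\beta^+(x-e_v)=(x-e_v)\beta^-=0$. In characteristic different from 2, the loop $e_v-2x$ gives the presentation of [Bo24, Definition 1.6].

**Theorem 1.7.** *Let $(S,\gamma,Z)$ be a pinched surface.*

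1. *Suppose that every component of $S\setminus\bigcup\gamma_i$ contains a stop that is not a full stop. Then $\mathcal D(S,\gamma,Z)\simeq\mathcal D(\Gamma)$ for a pinched algebra $\Gamma$ with one pinched vertex for each pair $(\gamma_i,Z_i)$.*
2. *The pinched surface $(S^+,\gamma,Z)$ always satisfies this hypothesis. If $\Gamma^+$ is its algebra, then $\mathcal D(S,\gamma,Z)$ is obtained from $\mathcal D(\Gamma^+)$ in two steps: kill the boundary arcs of the free circles, then take the localizing subcategory generated by the arcs that avoid the full stops.*
3. *If $B\in\mathcal W(S)$ is a rank one band on any simple closed curve, then $\mathcal D(\operatorname{thick}B)\simeq\mathcal D(K[x]/(x^2))$ with $|x|=1$.*

The algebra $\Gamma$ is given in Proposition 5.1.

**Remark 1.8.** The hypothesis in (1) cannot be dropped. Take the Kronecker algebra with arrows of degrees 0 and 1, and kill both boundary arcs. The quotient is $\mathcal D(K[x^{\pm1}])$ with $|x|=1$. It has no nonzero object with finite-dimensional total cohomology, whereas every nonzero pinched algebra has a one-dimensional module.

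## 2. Recollections

### 2.1. Localization

Let $\mathcal D$ be the derived category of a small DG category, and let $\mathcal T$ be a thick subcategory of compact objects. We use the following facts from [Ne].

The functor $Q:\mathcal D\to\mathcal D/\operatorname{Loc}\mathcal T$ preserves coproducts and compact objects. Its right adjoint identifies the quotient with $\mathcal T^\perp$, and there is a recollement with third term $\operatorname{Loc}\mathcal T\simeq\mathcal D(\mathcal T)$. The compact objects of $\operatorname{Loc}\mathcal T$ form $\mathcal T$, and those of the quotient form $(\mathcal D^c/\mathcal T)^\natural$.

### 2.2. Surfaces

Let $S$ be regular. An *admissible dissection* $\Delta$ is a set of arcs cutting $S$ into polygons with one stop each. Equivalently, $\Delta$ is an embedded graph whose vertices are the marked points and onto which $S$ deformation retracts.

It defines a finite-dimensional graded gentle algebra $\Lambda_\Delta$. The vertices of its quiver are the arcs, and its nonzero paths of positive length are the angles between arcs at marked points. We put $\mathcal D(S)=\mathcal D(\Lambda_\Delta)$.

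For general $S$, take the localizing subcategory of $\mathcal D(S^+)$ generated by the arcs that do not end on a full stop. Its quotient by the boundary arcs of the free circles is $\mathcal D(S)$. No other arc belongs to this subcategory, because an arc ends on a circle exactly when it receives a nonzero graded morphism from a boundary arc of that circle.

We quote three facts.

**(F1)** The category $\mathcal D(S)$, and the object attached to a curve, do not depend on the dissection [HKK, §§3–4]. Every graded gentle algebra comes from a dissection of a graded surface $S$, possibly with punctures, and has derived category $\mathcal D(S)$. See [LP, OPS], and [OZ] or [Bo24, Remark 4.2] for full stops.

**(F2)** For regular $S$, every object of $\mathcal W(S)$ is a finite sum of shifts of strings and bands [HKK, Theorem 4.3]. The bands are the $B(\gamma,z^n)$, where $\gamma$ is a primitive closed curve of winding number zero and $z$ is irreducible.

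**(F3)** Killing the boundary arc of a stop gives the category of the surface without that stop. Strings and bands go to the objects of the same curves [HKK, §3.5].

Suppose that the quiver of $\Lambda_\Delta$ has no oriented cycle. A curve is homotopic to a reduced edge path in $\Delta$. Its object is the one-sided twisted complex with one shifted projective for each edge and with the angles between successive edges as differential. For a band, the terms are tensored with the local system and the monodromy is inserted at one angle.

**Lemma 2.1.** *After adding stops, a regular surface has an admissible dissection whose quiver has no oriented cycle.*

*Proof:* Totally order the half-edges of a dissection, compatibly with the direction of the angles at each marked point. Push the midpoint of each arc to the boundary, creating a new marked point and a new stop. The half-edges now form a dissection. The midpoint can be pushed to either side of its arc, and the two choices give opposite directions to the new angle. Choose the direction that increases the order. □

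Finally, give the interior of a connected regular surface a complete hyperbolic metric with funnel ends. Then
$$S=\widetilde S/G,\qquad \widetilde S=\overline{\mathbb H^2}\setminus\operatorname{Lim}(G),$$
where $G$ is a finitely generated free Fuchsian group without parabolic elements and $\operatorname{Lim}(G)$ is its limit set. Arcs and closed curves are represented by complete geodesics.

## 3. The universal cover

**Setting 3.1.** In Sections 3 and 4, $S$ is connected and regular, and $\Lambda=\Lambda_\Delta$ has no oriented cycle. We fix $\mathcal B$ and $U$ as in Definition 1.3. Let $\mathcal T_U$ be the thick subcategory generated by the members of $\mathcal B$ carried by $U$, and let $Q$ be the quotient functor by $\operatorname{Loc}\mathcal T_U$. Let $\widetilde U$ be the set of lifts of the curves of $U$.

### 3.1. Arcs

Write the circle at infinity as $\mathbb S^1=\mathbb R/\mathbb Z$. Let $\Omega$ be the set of lifts of marked points. Let $X$ be the union of $\operatorname{Lim}(G)$ and the lifts of stops. We use the same letters for their preimages in $\mathbb R$.

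The set $X$ is closed and disjoint from $\Omega$. Each limit point is approached by $\Omega$ from both sides. Hence any two points of $X$ have a point of $\Omega$ between them. Also, every partition of $\Omega\subset\mathbb R$ into a nonempty lower and a nonempty upper part is made by a unique point of $X$.

Lifting $\Delta$ gives a tree and a graded category $\widetilde\Lambda$, with a covering functor $p:\widetilde\Lambda\to\Lambda$. Any finite subtree is a dissection of a disk, whose category is $D^b(A_n)$.

Orient $\mathbb S^1$ in the direction of the morphisms. The shifts of the strings of $\widetilde\Lambda$ can then be labelled $E(x,y)$, with $x<y<x+1$ in $\Omega$, so that
$$E(x,y)[1]=E(y,x+1).$$
To do this, fix $o\in\Omega$ and take the $E(o,y)$ to be the projectives of a linearly oriented quiver. The $E(x,y)$ with $o<x<y<o+1$ are then the other interval modules. Put $E(x,x)=E(x,x+1)=0$. The standard description of $D^b(A_n)$ [Ha] gives the following.

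**(E1)** $\operatorname{Hom}(E(x,y),E(x',y'))$ is one-dimensional if $x\le x'<y\le y'<x+1$, and zero otherwise.

**(E2)** If $E\to E'\to E''$ are nonzero maps between such objects and $\operatorname{Hom}(E,E'')\ne0$, their composite is nonzero.

**(E3)** For $x<x'\le y<y'\le x+1$ there is a triangle
$$E(x,y)\to E(x,y')\oplus E(x',y)\to E(x',y')\to E(y,x+1).$$

The case $x'=y$ of (E3) shows that moving one end of an arc changes it by the arc joining the old and new positions.

For a subgroup $H\subset G$, factor $p$ as $\widetilde\Lambda\xrightarrow{r}\widehat\Lambda=\widetilde\Lambda/H\xrightarrow{\pi}\Lambda$. Restriction along a covering is conservative and preserves coproducts. Its left and right adjoints are the sum and the product over the fibres. Thus
$$p^*\pi_!N=\bigoplus_{g\in G/H}g\,r^*N,\qquad p^*\pi_*N=\prod_{g\in G/H}g\,r^*N. \tag{3.1}$$
The string of an arc of $S$ is $p_!$ of the string of any lift.

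### 3.2. Closed curves

Let $\lambda$ be a lift of a primitive closed curve $\gamma$ of winding number zero, and let $g$ generate its stabilizer. The bi-infinite edge path of $\lambda$ defines a twisted complex $T_\lambda$ with $gT_\lambda\cong T_\lambda$. This isomorphism induces an automorphism $t$ of $p_!T_\lambda$, and there is a triangle
$$p_!T_\lambda\xrightarrow{f(t)}p_!T_\lambda\to B(\gamma,f)\to p_!T_\lambda[1]. \tag{3.2}$$
In particular, $B(\gamma,z)$ and $B(\gamma,z^n)$ generate the same thick subcategory.

Since the quiver has no oriented cycle, the angles along the path do not all point the same way. So terms on which the differential vanishes occur periodically. Segments between such terms give finite subcomplexes $T_1\subset T_2\subset\cdots$ with $T_\lambda=\operatorname{hocolim}T_n$.

Each $T_n$ is a string $E(a_n,b_n)$. The inclusions are nonzero in the derived category, since the differentials lie in the radical. By (E1), the sequences $a_n$ and $b_n$ are nondecreasing and bounded. They converge to lifts $a<b<a+1$ of the ends of $\lambda$. Shifting $T_\lambda$ realizes every such pair of lifts.

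**Lemma 3.2.** *Let $\lambda\in\widetilde U$ have ends $a<b<a+1$. Suppose that $x,y,x',y'\in\Omega$ satisfy*
$$x\le a\le x'<y\le b\le y'<x+1.$$
*Then $Qp_!\phi=0$ for every morphism $\phi:E(x,y)\to E(x',y')$.*

*Proof:* Write $E=E(x,y)$ and $E'=E(x',y')$. If $\lambda$ is an arc, then $\phi$ factors through $E(a,b)$ by (E1) and (E2), and $Qp_!E(a,b)=0$.

Suppose that $\lambda$ covers a closed curve $\gamma$, with $B(\gamma,f)\in\mathcal T_U$. As $a,b\notin\Omega$, the displayed inequalities also hold for $a_n,b_n$ when $n$ is large. For such $n$, the spaces $\operatorname{Hom}(T_n,E')$ are one-dimensional and the restriction maps between them are bijective. A compatible family of nonzero elements lifts to a map $\psi:T_\lambda\to E'$. By (E2), $\phi$ factors through $\psi$.

Put
$$W=\operatorname{Hom}(Qp_!E,Qp_!T_\lambda),\qquad V=\operatorname{Hom}(Qp_!E,Qp_!E').$$
By (3.2), $f(t)$ acts bijectively on $W$. For $w\in W$, define
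$$\kappa(w)=\sum_{k\in\mathbb Z}\big(Qp_!\psi\circ t^{-k}\circ w\big)\,s^k .$$

This sum is finite. Indeed, $Qp_!E$ is compact, so $w$ factors through some $Qp_!T_n$. The restriction of $p_!\psi\circ t^{k}$ to $p_!T_n$ is induced by a morphism $g^{k}T_n\to E'$. Only finitely many of these can be nonzero, because
$$\bigoplus_{h\in G}\operatorname{Hom}(hT_n,E')=\operatorname{Hom}(p_!T_n,p_!E')$$
is finite-dimensional.

Thus $\kappa:W\to V[s^{\pm1}]$ satisfies $\kappa(tw)=s\kappa(w)$. Its image is divisible by every power of the non-unit $f(s)$. Since $V[s^{\pm1}]$ is free over $K[s^{\pm1}]$, we get $\kappa=0$. The constant term gives $Qp_!\psi\circ w=0$ for all $w$, and hence $Qp_!\phi=0$. □

## 4. Cutting the surface

### 4.1. Regions

A *region* is a component $P$ of the complement of the geodesics of $\widetilde U$ in $\mathbb H^2$. It is convex. Let $G_P$ be its stabilizer and put $X_P=\overline P\cap X$.

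The region $P$ is the universal cover of the interior of a component of $S\setminus U$. That component is relatively compact in $S$, so $X_P$ consists of $\operatorname{Lim}(G_P)$ and the stops in $\overline P$. These stops form finitely many $G_P$-orbits.

Call $P$ *essential* if $|X_P|\ge2$. The orbits of essential regions correspond to the components $S_P$ of $S_U$. Write $x\sim_Py$ if $x$ and $y$ lie in the same component of $\mathbb S^1\setminus X_P$.

**Lemma 4.1.**

1. *The two ends $a,b$ of a member of $\widetilde U$ satisfy $a\sim_Pb$ for every region $P$.*
2. *If $P\ne P'$, then $X_P$ lies in a single component of $\mathbb S^1\setminus X_{P'}$.*
3. *Given $x,y\in\Omega$, we have $x\sim_Py$ for all but finitely many $P$.*

*Proof:* Let $\lambda\in\widetilde U$. We first show that its ends are not in $X_P$. This is clear for an arc. Otherwise $\lambda$ covers a closed curve that is not isolated, so it is crossed by some $\lambda'\in\widetilde U$. The translates of $\lambda'$ under the stabilizer of $\lambda$ bound half-planes shrinking to either end of $\lambda$. The region $P$ meets none of these translates. It therefore lies outside the small half-planes, and neither end is in $\overline P$.

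Since $P$ lies on one side of $\lambda$, this proves (1). Applying it to a member of $\widetilde U$ that separates $P$ from $P'$ proves (2).

If $x\not\sim_Py$, the geodesic from $x$ to $y$ meets $P$. Its closure is compact in $\widetilde S$, so it meets only finitely many members of $\widetilde U$ and finitely many regions. This proves (3). □

Let $\mathcal K_P\subset\mathcal D(\widetilde\Lambda)$ be the localizing subcategory generated by the $E(x,y)$ with $x\sim_Py$. Let $L_P$ be the localization functor onto $\mathcal K_P^\perp$. The description of $T_\lambda$ in §3.2 gives:
$$\text{if the ends of }\lambda\text{ satisfy }a\sim_Pb,\text{ then }T_\lambda\in\mathcal K_P. \tag{4.1}$$

For $\xi<\eta<\xi+1$ in $X$, choose nonincreasing sequences $x_n$ and $y_n$ that are coinitial in $\Omega\cap(\xi,\eta)$ and $\Omega\cap(\eta,\xi+1)$ respectively. Choose nonzero maps $E(x_{n+1},y_{n+1})\to E(x_n,y_n)$, and put
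$$F_{\xi,\eta}(N)=\varinjlim\operatorname{Hom}(E(x_n,y_n),N).$$
This functor is homological and preserves coproducts.

**Lemma 4.2.** *An object $N$ lies in $\mathcal K_P$ if and only if $F_{\xi,\eta}(N)=0$ for all $\xi<\eta<\xi+1$ in $X_P$. Moreover, $\mathcal K_{P'}^\perp\subset\mathcal K_P$ whenever $P'\ne P$.*

*Proof:* By (E1), $F_{\xi,\eta}(E(u,v))=0$ unless $\xi<u<\eta<v<\xi+1$. So these functors vanish on $\mathcal K_P$ when $\xi,\eta\in X_P$.

Conversely, suppose that they all vanish on $N$, and hence on $L_PN$. Let $x<y<x+1$ with $x\not\sim_Py$. Let $\xi$ and $\eta$ be the largest points of $X_P$ below $x$ and $y$ respectively. Then $\xi<x<\eta<y<\xi+1$. By (E3), the nonzero maps $E(x_n,y_n)\to E(x,y)$ have cones in $\mathcal K_P$ for large $n$. Therefore
$$\operatorname{Hom}(E(x,y),L_PN)=F_{\xi,\eta}(L_PN)=0.$$
This space also vanishes when $x\sim_Py$. Hence $L_PN=0$.

For the last claim, take $\xi,\eta\in X_P$. Lemma 4.1(2) gives $x_n\sim_{P'}y_n$ for large $n$, so $F_{\xi,\eta}$ vanishes on $\mathcal K_{P'}^\perp$. □

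The next lemma is the central step.

**Lemma 4.3.** *If $M\in\mathcal T_U^\perp$ is nonzero, then $p^*M\notin\mathcal K_P$ for some essential region $P$.*

*Proof:* Choose a nonzero map $m:E(x,y)\to p^*M$. Consider pairs $(u,v)$ of points of $\Omega$ with $y-1\le u\le x\le v\le y$. Call a pair *alive* if some map $E(u,v)\to E(x,y)$ has nonzero composite with $m$, and *dead* otherwise.

The pair $(x,y)$ is alive. Pairs with $u=y-1$ or $v=x$ are dead by (E1). By (E2), increasing $u$ or $v$ keeps a pair alive. So there are unique points $\xi\in X\cap(y-1,x)$ and $\eta\in X\cap(x,y)$ such that:

- $(u,y)$ is alive if and only if $u>\xi$;
- $(u,v)$ is alive for all $u\in\Omega\cap(\xi,x]$ if and only if $v>\eta$.

In particular, $m$ defines a nonzero element of $F_{\xi,\eta}(p^*M)$.

Suppose that the geodesic from $\xi$ to $\eta$ crosses some $\lambda\in\widetilde U$. Lift the ends of $\lambda$ so that $\xi<a<\eta<b<\xi+1$. Choose points of $\Omega$ in the following order:

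- $v_0$ with $\max(a,x)\le v_0<\eta$;
- $u_1$ with $\xi<u_1\le\min(a,x)$ and $(u_1,v_0)$ dead, which is possible because $v_0<\eta$;
- $v_1$ with $\eta<v_1\le\min(b,y)$;
- $u_0$ with $\max(b,y)-1\le u_0<\xi$.

Then $(u_1,v_1)$ is alive, while $(u_0,v_1)$ and $(u_1,v_0)$ are dead. So $m$ restricts to a nonzero map $m':E(u_1,v_1)\to p^*M$ that vanishes on $E(u_0,v_1)\oplus E(u_1,v_0)$. By (E3), $m'$ factors through a map
$$\partial:E(u_1,v_1)\to E(v_0,u_0+1).$$
We have
$$u_1\le a\le v_0<v_1\le b\le u_0+1<u_1+1,$$
so $Qp_!\partial=0$ by Lemma 3.2. The adjoint of $m'$ factors through $p_!\partial$, and $Q$ is bijective on morphisms into $M\in\mathcal T_U^\perp$. Hence $m'=0$, a contradiction.

Thus the geodesic from $\xi$ to $\eta$ crosses no member of $\widetilde U$. It is not itself a member, since every member with ends in $X$ is crossed by another. It therefore lies in a region $P$, with $\xi,\eta\in X_P$. Lemma 4.2 concludes the proof. □

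### 4.2. The category of a region

Fix an essential region $P$, and factor $p=\pi r$ through $\widehat\Lambda=\widetilde\Lambda/G_P$. Put $\widehat{\mathcal K}_P=\operatorname{Loc}(r_!\mathcal K_P)$.

By adjunction and (3.1), $r^*$ sends $\widehat{\mathcal K}_P$ into $\mathcal K_P$ and $\widehat{\mathcal K}_P^\perp$ into $\mathcal K_P^\perp$. So the localization functor $\widehat L_P$ satisfies $r^*\widehat L_P\cong L_Pr^*$. In particular, $N\in\widehat{\mathcal K}_P$ if and only if $r^*N\in\mathcal K_P$.

Two points $x\not\sim_Py$ of $\Omega$ determine an arc of $S_P$, which joins the two corresponding components of $\mathbb S^1\setminus X_P$. We call it the *piece* of the arc $xy$ in $P$. Every arc of $S_P$ arises in this way.

**Lemma 4.4.** *There is an equivalence $\mathcal D(\widehat\Lambda)/\widehat{\mathcal K}_P\simeq\mathcal D(S_P)$. It sends $r_!E(x,y)$ to a shift of its piece, and a band to the band on the corresponding curve of $S_P$.*

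*Proof:* The compact surface $\overline S=(\overline{\mathbb H^2}\setminus\operatorname{Lim}(G_P))/G_P$ is obtained from $S_P$ by adding collars. We may thus identify $S_P$ with $\overline S$, with stops at the image of $X_P\setminus\operatorname{Lim}(G_P)$.

The lift of $\Delta$ to $\overline S$ is a locally finite graph with fundamental group $G_P$. Choose a finite connected subgraph $\Delta_0$ with the same fundamental group. Require it to contain a marked point on every boundary circle of $\overline S$, and the marked point that follows each stop of $S_P$.

The inclusion $\Delta_0\subset\overline S$ is a homotopy equivalence. So $\Delta_0$ is an admissible dissection of the regular surface $S_0$ obtained from $\overline S$ by taking the vertices of $\Delta_0$ as marked points. Its algebra is a full subcategory of $\widehat\Lambda$, which gives a full embedding $\mathcal D(S_0)\subset\mathcal D(\widehat\Lambda)$. This embedding respects strings and bands, since their reduced edge paths stay in $\Delta_0$. Every reduced closed edge path of the lifted graph lies in $\Delta_0$.

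Let $\Omega_0\subset\Omega$ consist of the lifts of the vertices of $\Delta_0$. It is discrete in each component of $\mathbb S^1\setminus\operatorname{Lim}(G_P)$, and it accumulates at the ends of that component. For $x\in\Omega$, let $\rho(x)$ be the largest point of $\Omega_0$ with $\rho(x)\le x$. By the choice of $\Delta_0$, the interval $[\rho(x),x]$ contains no point of $X_P$. Hence the $r_!E(x,y)$ with $\rho(x)=\rho(y)$ generate a localizing subcategory $\mathcal K_0\subset\widehat{\mathcal K}_P$.

For such $x<y$, the interval $(x,y]$ misses $\Omega_0$. By (E1) and (3.1), there are no morphisms from $\mathcal D(S_0)$ to $\mathcal K_0$. By (E3), every $r_!E(x,y)$ is isomorphic to $r_!E(\rho(x),\rho(y))$ modulo $\mathcal K_0$. Therefore
$$\mathcal D(S_0)\simeq\mathcal D(\widehat\Lambda)/\mathcal K_0 .$$

The image of $\widehat{\mathcal K}_P$ is generated by the arcs with ends $u\sim_Pv$ in $\Omega_0$. By (E3), it is generated by those for which $u$ and $v$ are consecutive in $\Omega_0$ with no point of $X_P$ between them. These are the boundary arcs of the stops of $S_0$ that do not come from $S_P$. Now apply (F3). □

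### 4.3. The quotient

Choose one essential region in each $G$-orbit, and define
$$\Phi=(\widehat L_P\pi_P^*)_P:\ \mathcal D(\Lambda)\longrightarrow\prod_P\widehat{\mathcal K}_P^\perp\simeq\mathcal D(S_U).$$
Since $p^*M$ is $G$-invariant, we have
$$\Phi M=0\iff p^*M\in\mathcal K_P\text{ for every essential region }P. \tag{4.2}$$

**Proposition 4.5.** *The functor $\Phi$ induces an equivalence $\mathcal D(S)/\operatorname{Loc}\mathcal T_U\simeq\mathcal D(S_U)$. It sends an arc to the sum of the suitably shifted pieces of one of its lifts. It sends a band on an isolated curve to the same band in $S_U$.*

*Proof:* By Lemma 4.1(1), together with (3.1), (3.2) and (4.1), the functor $\Phi$ kills $\mathcal T_U$. Hence its right adjoint
$$\Theta((N_P)_P)=\bigoplus_P\pi_{P*}N_P$$
takes values in $\mathcal T_U^\perp$.

Let $N\in\widehat{\mathcal K}_P^\perp$. Then $g\,r^*N\in\mathcal K_{gP}^\perp$ for all $g$. By Lemma 4.1(3), only finitely many of these objects have nonzero cohomology at any given vertex of $\widetilde\Lambda$. So the product in (3.1) is a direct sum:
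$$p^*\pi_*N\cong\bigoplus_{g\in G/G_P}g\,r^*N .$$
By Lemma 4.2, the summand indexed by $g$ lies in $\mathcal K_{P'}$ for every $P'\ne gP$. After applying $r^*$, the counit $\pi^*\pi_*N\to N$ is the projection onto the summand $g=1$. It follows that the counit $\Phi\Theta\to\mathrm{id}$ is invertible, so $\Theta$ is fully faithful.

For $M\in\mathcal T_U^\perp$, the cone of the unit $M\to\Theta\Phi M$ lies in $\mathcal T_U^\perp$ and is killed by $\Phi$. It vanishes by Lemma 4.3. Thus $\Theta$ is an equivalence onto $\mathcal T_U^\perp$, which proves the first claim.

The claim on arcs follows from Lemma 4.4 and the formula $\pi^*p_!E=\bigoplus_{g\in G_P\backslash G}r_!(gE)$.

Finally, an isolated curve lies in some $S_P$. A band on it has the form $\pi_!\widehat B$, where $\widehat B$ is the corresponding band over $\widehat\Lambda$. In the formula $p^*\pi_!\widehat B=\bigoplus_g g\,r^*\widehat B$, the summand indexed by $g$ is built from objects $T_\lambda$ with $\lambda\subset gP$. By Lemma 4.1(2) and (4.1), it lies in $\mathcal K_{P'}$ for every $P'\ne gP$. Hence $\Phi(\pi_!\widehat B)=\widehat L_P\widehat B$, and Lemma 4.4 applies. □

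**Proposition 4.6.** *Every thick subcategory $\mathcal T$ of $\mathcal W(S)$ is generated by objects carried by finitely many curves.*

*Proof:* By (F2), $\mathcal T$ is generated by its strings and bands. Among their curves, those that are closed and cross none of the others or themselves are disjoint simple closed geodesics. So there are finitely many of them.

Exhaust the remaining curves by finite systems $U_1\subset U_2\subset\cdots$, each without isolated curves. Let $\mathcal T_n$ be generated by the strings and bands of $\mathcal T$ on $U_n$. By Proposition 4.5 and (4.2), $\mathcal T_n$ is determined by the sets $X_P$ of the essential regions of $U_n$. It suffices to show that this collection of sets stabilizes.

Let $\Sigma_n$ be the union of the components of $S_{U_n}$ that are not disks. After an isotopy, $\Sigma_{n+1}$ lies in the interior of $\Sigma_n$. All these components are $\pi_1$-injective, so no component of $\Sigma_n\setminus\Sigma_{n+1}$ is a disk. Hence
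$$\chi(\Sigma_n)\le\chi(\Sigma_{n+1})\le0 .$$
For large $n$ equality holds on the left, and $\Sigma_n\setminus\Sigma_{n+1}$ is a union of annuli.

None of these annuli has both boundary circles on $\Sigma_{n+1}$. Otherwise a nontrivial element of $G$ would stabilize two distinct regions of $U_{n+1}$, and its fixed points would contradict Lemma 4.1(2). So each annulus is a collar or a whole component of $\Sigma_n$. The number of components is therefore eventually constant, and from then on $\Sigma_{n+1}\subset\Sigma_n$ is a homotopy equivalence.

The partition of the stops among the components of $S\setminus U_n$ only gets finer. The set of stops lying in components that are not disks only gets smaller. Both are eventually constant. From then on, the essential regions of $U_n$ and $U_{n+1}$ correspond bijectively, with the same stabilizers and the same stops. They thus have the same sets $X_P$. □

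## 5. Formality of the pinching

Let $\Lambda$ now be any graded gentle algebra. Suppose given pairs of parallel arrows $\alpha_i,\beta_i:u_i\to v_i$ with $|\alpha_i|=|\beta_i|$, where all the vertices $u_i,v_i$ are distinct. After shifting projectives, we may assume that these arrows have degree zero.

For a closed point $z$ of $\mathbb G_m$, let $C_z$ be its companion matrix, of size $d$. Put
$$B_{i,z}=\operatorname{Cone}\big((e_{u_i}\Lambda)^d\xrightarrow{\ \beta_i-\alpha_iC_z\ }(e_{v_i}\Lambda)^d\big).$$

Dropping the index $i$, name the adjacent arrows so that $\beta\alpha^-=\alpha\beta^-=\alpha^+\beta=\beta^+\alpha=0$. Let $e=1-\sum_ie_{v_i}$. The algebra $e\Lambda e$ is gentle. At $u_i$ its incoming arrows are $\alpha^-,\beta^-$, and its outgoing arrows are $\alpha^+\alpha,\beta^+\beta$.

**Proposition 5.1.** *Let $\Gamma$ be obtained from $e\Lambda e$ by pinching each $u_i$ along a nonempty set $Z_i$. Then*
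$$\mathcal D(\Lambda)/\operatorname{Loc}(B_{i,z}:z\in Z_i)\simeq\mathcal D(\Gamma).$$

For one rational point and an acyclic pair of arrows, the formality of this quotient is due to Bodin, who proves it with a spectral sequence. We reduce instead to $\mathbb P^1$.

*Proof:* Let $A\subset\Lambda$ be spanned by the vertex idempotents and the $\alpha_i,\beta_i$. It is a product of Kronecker algebras and copies of $K$. We have $\Lambda=A\oplus J$, where the ideal $J$ is spanned by the paths containing some other arrow.

Identify the $i$-th Kronecker factor with $\operatorname{End}(\mathcal O\oplus\mathcal O(1))$ on $\mathbb P^1$, with $t=\beta_i/\alpha_i$. Then $B_{i,z}=\mathcal O_z\otimes^{\mathbf L}_A\Lambda$. Let $A'$ be obtained from $A$ by replacing this factor with the endomorphism ring of the restriction of $\mathcal O\oplus\mathcal O(1)$ to $\operatorname{Spec}R_{Z_i}$, for each $i$.

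Call a left or right $A$-module *local* if all the matrices $\beta_i-\alpha_iC_z$, for $z\in Z_i$, act invertibly on it. Under the derived equivalence with $\mathbb P^1$, restriction along $A\to A'$ is the direct image from $\operatorname{Spec}R_{Z_i}$. It is therefore fully faithful on derived categories, and its image consists of the complexes with local cohomology modules (see [GL]).

The bimodule $J$ is local on both sides. Indeed, write $e_uJ=J_\alpha\oplus J_\beta$ according to whether the last arrow of a path is $\alpha^-$ or $\beta^-$. Then $\beta J_\alpha=\alpha J_\beta=0$, and multiplication gives an isomorphism
$$\alpha\oplus\beta:J_\alpha\oplus J_\beta\xrightarrow{\ \sim\ }e_vJ .$$
So $\beta-\alpha C_z$ acts with invertible diagonal blocks $-C_z$ and $1$. The argument on the other side is symmetric.

Since $A\to A'$ is a ring epimorphism, $J$ is an $A'$-bimodule in a unique way. Its multiplication is a bimodule map from $J\otimes_AJ=J\otimes_{A'}J$ to $J$. Hence $\Lambda'=A'\oplus J$ is a graded algebra receiving a map from $\Lambda$. Moreover
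$$\Lambda\otimes_A^{\mathbf L}A'\cong A'\oplus J=\Lambda',$$
so $M\otimes^{\mathbf L}_\Lambda\Lambda'\cong M\otimes_A^{\mathbf L}A'$ for every $M\in\mathcal D(\Lambda)$.

The unit $M\to M\otimes^{\mathbf L}_\Lambda\Lambda'$ is thus invertible exactly when $H^*M$ is local. This holds for every DG $\Lambda'$-module. It is also equivalent to $\operatorname{Hom}^*(B_{i,z},M)=0$ for all $i$ and $z\in Z_i$. Therefore restriction identifies $\mathcal D(\Lambda')$ with $\{B_{i,z}\}^\perp$.

On the affine scheme $\operatorname{Spec}R_{Z_i}$, the bundle $\mathcal O(1)$ is a summand of $\mathcal O^2$. So $\Lambda'$ is graded Morita equivalent to $e\Lambda'e=eA'e\oplus eJe$. Here $e_{u_i}A'e_{u_i}=R_{Z_i}$, and $eJe$ is spanned by the paths of positive length of $e\Lambda e$.

The Kronecker module generated by $\alpha^-$ or by $\alpha^+$ has $\beta=0$, so it is the point $t=0$. The one generated by $\beta^-$ or by $\beta^+$ is the point $t=\infty$. Thus $R_{Z_i}$ acts as in Definition 1.6, and $e\Lambda'e=\Gamma$. □

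The locality of $J$ also gives $\mathcal O_z\otimes_A^{\mathbf L}J=0$. Consequently
$$\mathbf R\!\operatorname{Hom}_\Lambda(B_{i,z},B_{j,z'})\simeq\mathbf R\!\operatorname{Hom}_A(\mathcal O_z,\mathcal O_{z'}), \tag{5.1}$$
where the two sheaves lie on the $i$-th and $j$-th copies of $\mathbb P^1$.

## 6. Proof of the main results

*Proof of Theorem 1.4:* We may assume that $S$ is connected. By §2.1, it suffices to prove (1) and to construct an equivalence
$$\mathcal D(S)/\operatorname{Loc}\mathcal T\simeq\mathcal D(S_U,\gamma,Z).$$

*Regular surfaces.* Add stops as in Lemma 2.1. Replace $\mathcal T$ by its preimage under stop removal, and add the boundary arcs of the new stops to $\mathcal B$. By (F3), the quotient is unchanged. The new arcs only cut off disks with one stop, so $S_U$ and the sets $X_P$ of essential regions are unchanged too.

We are now in Setting 3.1, and (1) follows from Proposition 4.6. Proposition 4.5 identifies the quotient by $\mathcal T_U$ with $\mathcal D(S_U)$. It sends the remaining generators to the bands $B(\gamma_i,z^n)$ of $S_U$. Killing these is the same as killing the $B(\gamma_i,z)$, which gives the equivalence.

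*Free circles.* Suppose that $S$ has no full stop. Let $\mathcal T^+$ be the preimage of $\mathcal T$ in $\mathcal W(S^+)$. Its image generates $\mathcal T$, and
$$\mathcal D(S)/\operatorname{Loc}\mathcal T\simeq\mathcal D(S^+)/\operatorname{Loc}\mathcal T^+ .$$
The boundary arcs that generate the kernel of stop removal were included in Definition 1.3. So both claims follow from the regular case.

*Full stops.* Let $S'$ be obtained by replacing each full stop with one stop. Then $\mathcal T$ is thick in $\mathcal W(S')$, and (1) follows from the previous case. By §2.2, the curves involved do not end on the former full stops.

The category $\mathcal D(S)/\operatorname{Loc}\mathcal T$ is the localizing subcategory of $\mathcal D(S')/\operatorname{Loc}\mathcal T$ generated by the arcs that avoid these circles. By Proposition 4.5, it is generated by the pieces of those arcs. The pieces again avoid the full stops. It remains to show that every arc of $S_P$ avoiding them is such a piece. We may assume that some marked point is not on a full stop, since otherwise all the categories are zero.

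Let $I\subset\mathbb S^1$ be a lift of a former full stop. Since $U$ avoids that circle, the stops and both ends of $I$ lie in $X_{P'}$ for a single region $P'$. Let $I'$ be a component of $\mathbb S^1\setminus X_P$ that meets $I$.

- If $P'=P$, then $I'\subset I$, and $I'$ corresponds to a full stop of $S_P$.
- If $P'\ne P$, then $I'$ contains $\overline I$, hence a limit point, and hence lifts of every marked point.

So every component $I'$ that does not correspond to a full stop contains a lift of a marked point off the full stops. Joining two such lifts gives the required arc. □

In Example 1.5, each essential $X_P$ lies in the closure of one lifted boundary circle. The ends of a lift of a closed curve not parallel to the boundary lie outside that closure. By (4.1) and (4.2), all bands on such a curve belong to $\mathcal T$. The collars have the stated oriented cycles as gentle algebras.

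*Proof of Theorem 1.7:* (1) We use [Bo24, Proposition 4.3]. Under our hypothesis, it provides an admissible dissection in which each $\gamma_i$ is the closed edge path formed by two arcs. These two arcs are joined by two arrows $\alpha_i,\beta_i$ of equal degree, and different curves use disjoint pairs of arcs.

For a suitable orientation of $\gamma_i$, the band $B(\gamma_i,z)$ is $B_{i,z}$, up to shift and a rescaling of $t$. Such a rescaling does not change the pinched algebra up to isomorphism. Proposition 5.1 now applies.

(2) Suppose that a component of $S^+\setminus\bigcup\gamma_i$ contains no boundary circle of $S^+$. All its boundary curves have winding number zero, so its Euler characteristic is zero by the Poincaré–Hopf formula. It is therefore an annulus. Then either two of the $\gamma_i$ are homotopic, or $S$ has a closed torus as a component. Both are excluded, so every component contains a stop. The description of $\mathcal D(S,\gamma,Z)$ follows from the definition of $\mathcal D(S)$, since the two successive quotients can be taken in either order.

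(3) By (2) and (5.1), the graded endomorphism ring of $B$ in $\mathcal W(S^+)$ is that of a rational point of $\mathbb P^1$, namely $K[x]/(x^2)$ with $|x|=1$. A boundary arc is disjoint from the curve of $B$, so it has no morphisms to shifts of $B$. The endomorphisms are thus the same in $\mathcal W(S)$. The DG endomorphism algebra is formal, because any higher product of copies of $x$ has degree 2. □

**Remark 6.1.** Suppose that all the curves of $\mathcal B$ are isolated and that Theorem 1.7(1) applies. By (5.1), $\mathcal T$ is then the bounded derived category of the abelian category of coherent sheaves supported on the sets $Z_i$. Hence $K_{-1}(\mathcal T)=0$ by [Sc], and $K_0(\mathcal W(S))\to K_0(\operatorname{per}\Gamma)$ is onto. By [Th], the idempotent completion in Theorem 1.4(3) is then unnecessary, and $\mathcal W(S)/\mathcal T\simeq\operatorname{per}\Gamma$. For a single rank one band, this gives the recollement and the equivalence of [Bo24, Theorem 1.3], in every characteristic.

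## References

- [BK] I. Burban, M. Kalck, *The relative singularity category of a non-commutative resolution of singularities*, Adv. Math. 231 (2012).
- [Bo24] P. Bodin, *Recollements for graded gentle algebras from spherical band objects*, arXiv:2407.04374.
- [Bo26] P. Bodin, *Derived categories, surfaces and localization*, PhD thesis, Université Paris-Saclay and Université de Sherbrooke, 2026.
- [BSW] S. Barmeier, S. Schroll, Z. Wang, *Deformations of partially wrapped Fukaya categories of surfaces*, arXiv:2512.16354.
- [CJS] W. Chang, H. Jin, S. Schroll, *Recollements of partially wrapped Fukaya categories and surface cuts*, arXiv:2206.11196.
- [GL] W. Geigle, H. Lenzing, *Perpendicular categories with applications to representations and sheaves*, J. Algebra 144 (1991).
- [GP] I. M. Gelfand, V. A. Ponomarev, *Indecomposable representations of the Lorentz group*, Russian Math. Surveys 23 (1968).
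- [Ha] D. Happel, *Triangulated categories in the representation theory of finite dimensional algebras*, Cambridge University Press, 1988.
- [HKK] F. Haiden, L. Katzarkov, M. Kontsevich, *Flat surfaces and stability structures*, Publ. Math. IHÉS 126 (2017).
- [Le] H. Lee, *Homological mirror symmetry for open Riemann surfaces from pair-of-pants decompositions*, arXiv:1608.04473.
- [LP] Y. Lekili, A. Polishchuk, *Derived equivalences of gentle algebras via Fukaya categories*, Math. Ann. 376 (2020).
- [Ne] A. Neeman, *The connection between the K-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel*, Ann. Sci. ÉNS 25 (1992).
- [OPS] S. Opper, P.-G. Plamondon, S. Schroll, *A geometric model for the derived category of gentle algebras*, arXiv:1801.09659.
- [OZ] S. Opper, A. Zvonareva, *Derived equivalence classification of Brauer graph algebras*, Adv. Math. 402 (2022).
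- [Pa] C. Page, *Thick subcategories of derived categories of gentle algebras*, arXiv:2502.12023.
- [PS] J. Pascaleff, N. Sibilla, *Topological Fukaya category and mirror symmetry for punctured surfaces*, arXiv:1604.06448.
- [Sc] M. Schlichting, *Negative K-theory of derived categories*, Math. Z. 253 (2006).
- [Th] R. W. Thomason, *The classification of triangulated subcategories*, Compositio Math. 105 (1997).
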